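\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\stp}{\operatorname{stp}}
\newcommand{\SOP}{\mathrm{SOP}}
\newcommand{\NSOP}{\mathrm{NSOP}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\PM}{\mathrm{PM}^{(2)}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
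\newcommand{\MM}{\mathbb{M}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Generic Expansions of Stable Theories and Critical Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mutchnik attached to a theory $T$ and a definable relation $R$ a generic expansion $T^R$. For $T$ weakly minimal and $\neg R$ ternary and fiber-algebraic, he showed that $T^R$ has $\SOP_3$ exactly when $\neg R$ comes from a group. We locate $T^R$ in the $\SOP_k$ hierarchy for every stable $T$ and every $R$: it has $\SOP_k$ if and only if $\neg R$ carries a forking configuration that we call a \emph{critical $k$-gon}. For $n$-ary $R$ it follows that $T^R$ is $\NSOP_{n+1}$, which is optimal. For ternary fiber-algebraic relations in a stable theory, $\SOP_3$ has exactly three sources, only one of which is a group. In a weakly minimal theory and in any arity $n\geq 3$, the top level $\SOP_n$ always comes from a group, while the lower levels need not.
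\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the way in which the forking geometry of a stable theory governs the complexity of its unstable expansions. On the geometric side, the central tool is Hrushovski's group configuration theorem. We need only its rank-one case. Connected stable groups of $U$-rank one are abelian (see \cite{Poi01}), so we write them additively.

\begin{fact}[Hrushovski; see {\cite[Chapter 5]{Pil96}}, \cite{Bay15}]\label{gct}
In a stable theory, let $b_0,b_1,b_2,d_{01},d_{12},d_{02}$ be imaginaries of $U$-rank one over a model $M$. Call $\{d_{01},d_{12},d_{02}\}$ and the three sets $\{b_i,b_j,d_{ij}\}$ \emph{lines}. Suppose that each point of a line is algebraic over $M$ and the other two, and that all other triples are independent over $M$. Then there are a model $M'\succ M$ independent from the six points over $M$, a connected group $G$ of $U$-rank one type-definable over $M'$, and generics $x_0,x_1,x_2$ of $G$ independent over $M'$, such that over $M'$ each $b_i$ is interalgebraic with $x_i$ and each $d_{ij}$ with $x_j-x_i$.
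\end{fact}

Chatzidakis and Pillay \cite{CP98} showed that a generic predicate preserves simplicity, and Kruckman and Ramsey \cite{KR18} showed that generic functions preserve $\NSOP_1$. Mutchnik \cite{Mut22} introduced generic expansions subject to a constraint. Let $T$ eliminate quantifiers, and let $R$ be a $\emptyset$-definable $n$-ary relation, $n\geq2$. Call a set \emph{forbidden} if it consists of $n$ distinct elements which, in some order, satisfy $\neg R$. Add to $T$ either a unary predicate $P$ containing no forbidden set, or an equivalence relation $E$ no class of which contains a forbidden set. The model companion is the \emph{predicate version}, respectively the \emph{equivalence relation version}, of $T^R$.

The relation $\neg R$ is \emph{fiber-algebraic} if in each of its tuples every coordinate is algebraic over the others. The theory $T^R$ exists whenever $T$ is nfcp, so in particular when $T$ is weakly minimal. It also exists when $T$ eliminates $\exists^\infty$ and $\neg R$ is ternary and fiber-algebraic \cite[Proposition 2.1 and Appendix A]{Mut22}.

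The main theorem of \cite{Mut22} assumes that $T$ is weakly minimal, that $n=3$, and that $\neg R$ is fiber-algebraic. If a point of $\neg R$ is coordinatewise interalgebraic with a generic point of the graph of a rank-one group, then $T^R$ has $\SOP_3$ and $\TP_2$ and is $\NSOP_4$. Otherwise $T^R$ is $\NSOP_1$, and simple in the predicate version.

We remove all three hypotheses. A \emph{$k$-gon} in $T$ consists of a model $M$, vertices $A_i$ for $i\in\ZZ/k$, and sides $A_{i,i+1}\supseteq A_iA_{i+1}$, all as independent over $M$ as these inclusions allow. A graph $\Delta$ with a homomorphism to the $k$-cycle \emph{unfolds} the $k$-gon: one takes an independent copy of the appropriate vertex or side for each vertex or edge of $\Delta$. A $k$-gon carrying a forbidden set is \emph{critical} if the copies of the points of that set contain a forbidden set only when the $k$-cycle lifts to $\Delta$. This is a condition on $T$ and $R$ alone, and only graphs with at most $n$ edges need to be examined. The formal definition is Definition \ref{critical}.

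In the following theorems $T^R$ is either version, assumed to exist. It may be incomplete. We say that it has $\SOP_k$, $\TP_2$, etc.\ if some completion does, and that it is simple or $\NSOP_k$ if all completions are.

\begin{theorem}\label{main}
Let $T$ be stable and let $R$ be any definable $n$-ary relation.
\begin{enumerate}
\item For every $k\geq3$, $T^R$ has $\SOP_k$ if and only if there is a critical $k$-gon.
\item $T^R$ is $\NSOP_{n+1}$.
\item If there is a critical triangle, $T^R$ has $\TP_2$, and even $\PM$. If there is none, $T^R$ is $\NSOP_1$. In particular $T^R$ is simple or has $\TP_2$.
\end{enumerate}
\end{theorem}

For ternary fiber-algebraic relations the criterion becomes a short list.

\begin{theorem}\label{ternary}
Let $T$ be stable and let $\neg R$ be ternary and fiber-algebraic. Then $T^R$ has $\SOP_3$ if and only if, over some model and up to a permutation of coordinates, a point of $\neg R$ is coordinatewise interalgebraic with one of the following:
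\begin{enumerate}
\item[(i)] $(g,h,g+h)$, where $g,h$ are independent generics of a connected type-definable group of $U$-rank one;
\item[(ii)] $((x,y),(x,z),w)$, where $x,y,z$ are independent of $U$-rank one, and $w$ has $U$-rank one, is algebraic over $y,z$, and is independent from each of $y$ and $z$;
\item[(iii)] $((x,y),(y,z),(z,x))$, where $x,y,z$ are independent of $U$-rank one.
\end{enumerate}
In that case $T^R$ has $\TP_2$ and is $\NSOP_4$. Otherwise it is $\NSOP_1$, and simple in the predicate version.
\end{theorem}

In a weakly minimal theory only (i) can occur, and we recover Mutchnik's theorem. In general none of the three cases can be omitted (Example \ref{three}), so groups alone do not account for $\SOP_3$ even in rank two.

To treat higher arities, let $a=(a_i)_{i\in\ZZ/n}$ be a tuple. A \emph{frame} for $a$ over a model $M$ is a sequence $b=(b_i)_{i\in\ZZ/n}$ of imaginaries, independent over $M$, with
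\[
a_i\in\acl(Mb_ib_{i+1})\setminus\big(\acl(Mb_i)\cup\acl(Mb_{i+1})\big)\quad\text{for all }i.
\]
It spans an $n$-gon, with vertices $\acl(Mb_i)$ and sides $\acl(Mb_ib_{i+1})$. The frame is \emph{minimal} if every $U(b_i/M)=1$. It is a \emph{group frame} if the $b_i$ are generics of a connected group of $U$-rank one type-definable over $M$, and each $a_i$ is interalgebraic with $b_{i+1}-b_i$ over $M$. So $a$ has a group frame exactly when it is coordinatewise interalgebraic with a generic solution of $g_1+\dots+g_n=0$ in such a group. A frame for a forbidden set is a frame for some enumeration of it. We call $\neg R$ \emph{partite} if it is contained in a product of $n$ pairwise disjoint $\emptyset$-definable sets.

\begin{theorem}\label{top}
Let $R$ be $n$-ary, $n\geq3$.
\begin{enumerate}
\item Let $T$ be weakly minimal, with no assumption on $R$. Then $T^R$ has $\SOP_n$ if and only if some forbidden set has a group frame spanning a critical $n$-gon.

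For $n=3$, criticality says just that $R$ holds of every $M$-independent triple whose entries each realize one of the types $\tp(a_i/M)$. If $n=3$ and there is no such frame, the predicate version is simple.
\item Let $T$ be stable and $\neg R$ fiber-algebraic. If $T^R$ has $\SOP_n$, then some forbidden set has a minimal frame. The converse holds if $n\in\{3,5\}$ or $\neg R$ is partite.
\item Let $T$ be weakly minimal and $\neg R$ fiber-algebraic, and suppose $n\in\{3,5\}$ or $\neg R$ is partite. Then $T^R$ has $\SOP_n$ if and only if some forbidden set has a group frame.
\end{enumerate}
\end{theorem}

These results are sharp in several ways. The level $\SOP_n$ is attained for every $n\geq 3$ (Example \ref{sum}). Without partiteness, (3) fails for every $n\notin\{3,5\}$ (Example \ref{sidon}). For $n\geq4$, $\SOP_{n-1}$ can occur when $T$ interprets no infinite group (Example \ref{flat}). What we do not determine is the boundary between simple and strictly $\NSOP_1$ for arbitrary $R$.

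The closest earlier work is \cite{Mut22}, where triangles with algebraic sides already appear, as obstructions to the independence theorem. Dichotomies between simplicity and $\SOP_3$ with $\TP_2$ under free amalgamation go back to Conant \cite{Con17}. When $T$ is the theory of equality and $P$ is placed on tuples, one obtains the theories of Cherlin, Shelah and Shi \cite{CSS99}. For these, Mutchnik \cite{Mut26} proved that $\SOP_2$ implies $\SOP_3$ by removing cycles with covering maps. The combinatorial step in Proposition \ref{extract} is in a similar spirit, and uses the familiar notion of the core of a graph \cite{HN04}. Chernikov \cite{Che26} has since proved $\SOP_2=\SOP_3$ for all theories. We use his preprint only to pass from $\NSOP_3$ to $\NSOP_1$, and for the resulting dichotomy in Theorem \ref{main}(3). Bailetti \cite{Bai26} asks whether every $\NSOP$ theory is $\NSOP_3$ or $\PM$, and Theorem \ref{main} confirms this for the theories $T^R$. Finally, Lemma \ref{group} is a relative of the abelian $m$-gon theorem of Chernikov, Peterzil and Starchenko \cite{CPS21}, whose polygons are different objects from ours.

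Section 2 puts both versions of $T^R$ into one setting. Section 3 develops independent systems indexed by graphs, and Section 4 uses them to prove Theorem \ref{main}. Section 5 proves Theorems \ref{ternary} and \ref{top} and gives the examples.

We use the basic theory of forking, canonical bases and $U$-rank freely; see \cite{Pil96}. For a tuple $b=(b_i)_i$, we write $b_{\neq i}$ for $(b_j)_{j\neq i}$.

\section{The model companion}

Throughout, $T$ is a complete stable theory with infinite models and quantifier elimination. We include the imaginary sorts of $T$, and symbols for their definable relations, in the language $\mathcal L$. This affects neither the existence of the model companions nor the dividing lines that we study. We work in a monster model $\MM\models T$, and $\ind$, $\acl$, $\tp$ and $U$ refer to $T$.

Fix a sort $S$ and a $\emptyset$-definable family $\cQ$ of nonempty subsets of $S$, each of size at most $n$. The members of $\cQ$ are the \emph{forbidden} sets. A subset of $S$ is \emph{admissible} if it contains no forbidden set. Let $T_\cQ$ be $T$ together with the statement that a new predicate $P\subseteq S$ is admissible, and let $T^\cQ$ be its model companion, assumed to exist. For the family $\cQ_R$ of the introduction, this is the predicate version of $T^R$.

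If $D\subseteq\MM$ is small and $X\subseteq D$ is admissible, then some model of $T^\cQ$ contains $D$ and has $P\cap D=X$. Indeed, take a model of $T$ containing $D$, interpret $P$ as $X$, and extend.

The equivalence relation version is a special case. Let $T^+$ be $T$ with an additional infinite sort $K$ of \emph{colors}, carrying no structure. On the sort $S\times K$, let $\cQ^+$ consist of the sets $\{(a,c),(a,c')\}$ with $c\neq c'$, and the sets $X\times\{c\}$ with $X\in\cQ_R$.

\begin{lemma}\label{colors}
Suppose the equivalence relation version of $T^R$ exists. Add to it the quotient by $E$ as the sort $K$, with $P$ the graph of the quotient map. The resulting theory $T'$ is $(T^+)^{\cQ^+}$.
\end{lemma}

\begin{proof}
A model of $(T^+)_{\cQ^+}$ is a model of $T$ with a partial coloring whose color classes are admissible. By existential closedness, models of $T^R$ have infinitely many classes, so models of $T'$ are of this form. Conversely, singletons are admissible, so we can give new colors to uncolored points and new points to unused colors. Iterating, we make the coloring total and surjective, and then we can extend to a model of $T'$. Finally, an embedding between models of $T'$ is induced by an embedding between models of $T^R$, so it is elementary.
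\end{proof}

Recall from \cite{She96} that for $k\geq3$ a theory has $\SOP_k$ if some formula $\Phi(x,y)$ has no directed $k$-cycle, but holds of $(c_i,c_j)$ for all $i<j$ in some infinite sequence. A formula $\varphi(x,y)$ \emph{realizes} a graph if there are parameters $c_v$, indexed by the vertices, such that $\{\varphi(x,c_v):v\in Z\}$ is consistent for every clique $Z$ and inconsistent for every pair $Z$ of distinct nonadjacent vertices. A theory has $\TP_2$ if a formula realizes the complete multipartite graph with infinitely many infinite parts. It has $\PM$ if a formula realizes every finite graph \cite{Bai26}. Parameters and imaginaries may be allowed in all of these definitions.

\begin{fact}\label{sop}
$\SOP_1$ and $\SOP_2$ are equivalent \cite{MutN}, and $\SOP_2$ and $\SOP_3$ are equivalent \cite[Theorem 1.1]{Che26}. A theory that is not simple has $\SOP_2$ (equivalently, $\TP_1$) or $\TP_2$ \cite{She90}.
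\end{fact}

\section{Independent systems}

Graphs have no loops or multiple edges. The \emph{faces} $s\in\Gamma$ of a graph $\Gamma$ are the empty set, the vertices and the edges, viewed as sets of size $0$, $1$ and $2$. Given sets $(A_s)_{s\in\Gamma}$ and a possibly empty subgraph $H$, put $A_H=\bigcup_{s\in H}A_s$ and $A_{\partial s}=\bigcup_{t\subsetneq s}A_t$.

\begin{definition}
An \emph{independent system} on $\Gamma$ over a model $M$ is a family $\cA=(A_s)_{s\in\Gamma}$ of small algebraically closed sets such that $A_\emptyset=M$, $A_s\subseteq A_t$ whenever $s\subseteq t$, and for all $s\neq\emptyset$,
\[
A_s\ind_{A_{\partial s}}\bigcup_{t\not\supseteq s}A_t.
\]
\end{definition}

These are essentially the stable systems of Shelah \cite[Section XII.2]{She90}. The next two lemmas adapt his arguments; compare also the proof of the independence theorem for generic automorphisms in \cite{CP98}.

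\begin{lemma}\label{basic}
\begin{enumerate}
\item Suppose the faces are well-ordered by an order extending inclusion. Then it suffices to check that $A_s\ind_{A_{\partial s}}\bigcup_{t<s}A_t$ for all $s\neq\emptyset$.
\item In an independent system, $A_H\ind_{A_{H\cap H'}}A_{H'}$ for all subgraphs $H,H'$. In particular $A_s\cap A_t=A_{s\cap t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $s$. For $t>s$ with $t\not\supseteq s$, let $D_t=\bigcup\{A_r:r<t,\ r\not\supseteq s\}$. This contains $A_{\partial t}$, so $A_t\ind_{D_t}A_s$. By transitivity and finite character, we may adjoin these $A_t$ one at a time to the right side of $A_s\ind_{A_{\partial s}}\bigcup_{r<s}A_r$.

(2) Enumerate the faces in $H\setminus H'$, vertices first. Each such $A_s$ is independent from $A_{H'}$ and its predecessors over $A_{\partial s}$, which lies in the union of $A_{H\cap H'}$ and those predecessors. Apply transitivity.
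\end{proof}

So each element of $A_\Gamma$ lies in $A_s$ for a least face $s$, its \emph{support}. If $v$ is a leaf and $e=\{u,v\}$ is its edge, then $A_e\ind_{A_u}A_{\Gamma-v}$. Hence
\begin{equation}\label{leaf}
\text{no element supported on $e$ is algebraic over $A_{\Gamma-v}$.}
\end{equation}

\begin{lemma}\label{unique}
Let $\cA,\cB$ be independent systems on $\Gamma$ over $M$. Let $f_s:B_s\to A_s$ be elementary bijections with $f_\emptyset=\mathrm{id}$ and $f_s\subseteq f_t$ for $s\subseteq t$. Then $\bigcup_sf_s$ is an elementary map.
\end{lemma}

\begin{proof}
We may assume $\Gamma$ is finite, and induct on the number of edges. If there are none, use stationarity over $M$. Otherwise fix an edge $e=\{u,v\}$ and let $D=\bigcup_{t\neq e}A_t$. By induction $\bigcup_{t\neq e}f_t$ is elementary. Since $D\ind_{A_uA_v}A_e$, and likewise in $\cB$, it is enough to show that $\tp(D/A_uA_v)$ is stationary.

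Put $W=A_{\Gamma-u-v}$, $V_1=A_{\Gamma-v}$ and $V_2=A_{\Gamma-u}$. Then $D=V_1\cup V_2$ and $V_1\ind_WV_2$. Put $W_1=\acl(WA_u)$ and $W_2=\acl(WA_v)$. Then $V_1\ind_{W_1}W_2$ and $V_2\ind_{W_2}V_1W_1$, so $\tp(D/W_1W_2)$ is stationary. It remains to show that $\tp(W_1W_2/A_uA_v)$ is stationary.

Suppose $\theta(c_1,c_2,d)$ holds, with $c_i\in W_i$ and $d\in\acl(A_uA_v)$. Choose $w\in W$ and formulas $\alpha_1(x_1,w)$ over $A_u$ and $\alpha_2(x_2,w)$ over $A_v$, satisfied by $c_1$ and $c_2$, which have finitely many solutions for every value of $w$. Since $W\ind_MA_uA_v$, there is $w'\in M$ such that
\[
\theta(x_1,x_2,d)\wedge\alpha_1(x_1,w')\wedge\alpha_2(x_2,w')
\]
has a solution. This solution lies in $A_u\times A_v$. So $\tp(W_1W_2/\acl(A_uA_v))$ is finitely satisfiable in $A_u\cup A_v$. It is therefore fixed by all automorphisms over $A_uA_v$, and is the only extension of $\tp(W_1W_2/A_uA_v)$ to $\acl(A_uA_v)$.
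\end{proof}

\begin{definition}
Let $\cA$ be an independent system on $\Gamma$ over $M$, and let $h:\Delta\to\Gamma$ be a graph homomorphism. An \emph{unfolding} of $\cA$ along $h$ is an independent system $\cB$ on $\Delta$ over $M$, with elementary bijections $f_s:B_s\to A_{h(s)}$ such that $f_\emptyset=\mathrm{id}$ and $f_s\subseteq f_t$ for $s\subseteq t$. For $X\subseteq A_\Gamma$, put $h^*X=\bigcup_sf_s^{-1}(X)$.
\end{definition}

Unfoldings exist. Choose independent copies $B_v$ of the vertices. For each edge $e=\{u,v\}$ in turn, $f_u\cup f_v$ is elementary by stationarity over $M$. Extend it to a set $B_e$ independent over $B_uB_v$ from everything chosen earlier, and apply Lemma \ref{basic}(1).

By Lemma \ref{unique}, an unfolding is unique up to an automorphism over $M$. So whether $h^*X$ is admissible depends only on $h$. By Lemma \ref{basic}(2), $h^*X\cap B_s=f_s^{-1}(X)$. An unfolding of an unfolding is an unfolding, and so is a restriction to a subgraph.

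Let $C_k$ be the cycle on $\ZZ/k$, where $k\geq3$. A \emph{$k$-gon} is an independent system on $C_k$. A \emph{section} of $h:\Delta\to C_k$ is a homomorphism $\sigma:C_k\to\Delta$ with $h\sigma=\mathrm{id}$.

A formula can speak of only one side of a polygon at a time, and so cannot ask directly that different sides be independent. The next lemma obtains this independence by replacing every vertex with many copies.

\begin{lemma}\label{select}
Let $\cA$ be a $k$-gon, $\mu=|T|+|A_{C_k}|$ and $\lambda=\mu^{+k}$. Let $\Lambda$ be the graph on $\ZZ/k\times\lambda$ with all edges between consecutive layers. Let $\Lambda_i$ be its complete bipartite subgraph on layers $i$ and $i+1$. Suppose that a family $(B_s,f_s)_{s\in\Lambda}$ restricts on each $\Lambda_i$ to an unfolding of $\cA$ along the projection. Then the projection $\Lambda\to C_k$ has a section on whose image $(B_s)$ is an independent system.
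\end{lemma}

\begin{proof}
We use the following consequence of local character. If sets $Y_\alpha$ are independent over $D$, then $Y_\alpha\ind_DZ$ for all but at most $|Z|+|T|$ indices $\alpha$.

Number the layers $1,\dots,k$. We choose $\alpha_j<\mu^{+j}$ for $j=k,k-1,\dots,1$. At stage $j$, let $Z_j$ be the union of the $B_s$ over the subgraph induced on
\[
\{(l,\beta):l<j,\ \beta<\mu^{+l}\}\cup\{(i,\alpha_i):i>j\}.
\]
Then $|Z_j|\leq\mu^{+(j-1)}$. We impose the following conditions on $\alpha=\alpha_j$. Each excludes at most $\mu^{+(j-1)}$ values.

(a) We require $B_{(j,\alpha)}\ind_MZ_j$.

(b) For each neighbor $l<j$ of $j$ in $C_k$, put
\[
V_l=\bigcup_{\beta<\mu^{+l}}B_{(l,\beta)},\qquad Y_\alpha=\bigcup_{\beta<\mu^{+l}}B_{\{(j,\alpha),(l,\beta)\}}.
\]
The $Y_\alpha$ are independent over $V_l$ by Lemma \ref{basic}(2). We require $Y_\alpha\ind_{V_l}Z_j$.

(c) For each neighbor $i>j$ of $j$, put $D=B_{(i,\alpha_i)}$, and $G_\beta=B_{\{(i,\alpha_i),(j,\beta)\}}$ for $\beta<\mu^{+j}$. By hypothesis $G_\beta\ind_{DB_{(j,\beta)}}V_j\bigcup_{\gamma\neq\beta}G_\gamma$. Together with (b) at stage $i$, this gives
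\begin{equation}\label{star}
G_\beta\ind_{DB_{(j,\beta)}}Z_i\bigcup_{\gamma\neq\beta}G_\gamma.
\end{equation}
As $B_{(j,\beta)}\subseteq Z_i$, the $G_\beta$ are independent over $DZ_i$. We require $G_\alpha\ind_{DZ_i}Z_j$.

Consider the section $j\mapsto(j,\alpha_j)$. If one of its faces $s$ avoids layer $j$, then $B_s\subseteq Z_j$. So (a) gives the required independence at the vertices. For adjacent $i>j$, (c) and \eqref{star} give $G_{\alpha_j}\ind_{DB_{(j,\alpha_j)}}Z_iZ_j$. This is the required independence at that edge, since every other face avoids layer $i$ or layer $j$.
\end{proof}

\section{Critical polygons}

\begin{definition}\label{critical}
A \emph{critical $k$-gon} is a $k$-gon $\cA$ with a forbidden set $X\subseteq A_{C_k}$ such that $h^*X$ is admissible for every $h:\Delta\to C_k$ that has no section.
\end{definition}

A forbidden subset of $h^*X$ lies on the subgraph formed by the supports of its elements. So it is enough to consider $\Delta$ with at most $n$ edges and $2n$ vertices.

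\begin{lemma}\label{sides}
In a critical $k$-gon, each side supports an element of $X$. Hence $k\leq|X|\leq n$.
\end{lemma}

\begin{proof}
For an edge $e$, the inclusion of the path $C_k-e$ has no section. So $X\cap A_{C_k-e}$ is admissible, and is therefore a proper subset of $X$.
\end{proof}

\begin{proposition}\label{formulas}
Suppose there is a critical $k$-gon over $M$. Then there are formulas $\varphi_i(x_i,x_{i+1})$, $i\in\ZZ/k$, in the language with $P$ and with parameters in $M$, such that:
\begin{enumerate}
\item $\bigwedge_i\varphi_i(x_i,x_{i+1})$ has no solution in any model of $T_\cQ$ containing $M$;
\item if $g:\Delta\to C_k$ has no section, then some model of $T^\cQ$ containing $M$ has tuples $(c_v)$, indexed by the vertices of $\Delta$, with $\varphi_i(c_u,c_v)$ for every edge $\{u,v\}$ with $g(u)=i$ and $g(v)=i+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(\cA,X)$ be critical. Let $h:\Lambda\to C_k$ be the projection from Lemma \ref{select}, and let $\cB$ be an unfolding along $h$. Take variables $x_i$ for the elements of $\bigcup_{\alpha<\lambda}B_{(i,\alpha)}$, and variables $y_i$ for the remaining elements of $B_{\Lambda_i}$. Let $\Sigma_i(x_i,x_{i+1},y_i)$ be the $\mathcal L$-type of $B_{\Lambda_i}$ over $M$, together with $P(z)$ for each variable $z$ that stands for an element of $h^*X$.

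A realization of $\bigcup_i\Sigma_i$ gives a family as in Lemma \ref{select}. On the section provided there, $\bigcup_sf_s$ is elementary by Lemma \ref{unique}. So $P$ contains a conjugate of $X$. Thus $\bigcup_i\Sigma_i$ is inconsistent with $T_\cQ$ and the $\mathcal L$-diagram of $M$. By compactness, the same holds for some finite conjunctions $\psi_i$ of formulas in $\Sigma_i$. Discard the unused variables and put $\varphi_i=\exists y_i\,\psi_i$. This gives (1).

For (2), replace each vertex of $\Delta$ by $\lambda$ copies and each edge by a complete bipartite graph. The resulting map $g'$ to $C_k$ has no section, so $g'^*X$ is admissible. Put the unfolding inside a model of $T^\cQ$ with $g'^*X\subseteq P$. By Lemma \ref{unique}, the part of the unfolding above an edge of $\Delta$ realizes the corresponding $\Sigma_i$. The tuple assigned to $x_i$ depends only on the endpoint above $i$, and similarly for $x_{i+1}$.
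\end{proof}

\begin{corollary}\label{wild}
If there is a critical $k$-gon, $T^\cQ$ has $\SOP_k$. If there is a critical triangle, $T^\cQ$ has $\TP_2$ and $\PM$.
\end{corollary}

\begin{proof}
Let $\Delta$ have vertex set $\ZZ/k\times\omega$, with $(i,s)$ joined to $(i+1,t)$ when $s<t$. The projection has no section. Put $\Phi(\bar x,\bar x')=\bigwedge_i\varphi_i(x_i,x'_{i+1})$. By Proposition \ref{formulas}(2), $\Phi$ holds along the sequence $((c_{(i,s)})_i)_{s<\omega}$. A directed $k$-cycle $(\bar c^{\,j})_{j\in\ZZ/k}$ for $\Phi$ would give $\varphi_i(c^i_i,c^{i+1}_{i+1})$ for all $i$, contrary to Proposition \ref{formulas}(1).

Now let $k=3$, and let $G$ be the countable random graph. Let $\Delta$ have a vertex $p_Z$ above $0$ for each clique $Z$ of $G$, and vertices $q_v$ above $1$ and $r_v$ above $2$ for each vertex $v$ of $G$. Join $p_Z$ to $q_v$ and $r_v$ for $v\in Z$. Join $q_v$ to $r_w$ when $v,w$ are distinct and nonadjacent. This graph has no triangle. So $\varphi_0(x_0,x_1)\wedge\varphi_2(x_2,x_0)$, with object variable $x_0$ and parameters $(c_{q_v},c_{r_v})$, realizes $G$. Hence it realizes every countable graph.
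\end{proof}

\begin{proposition}\label{extract}
If $T^\cQ$ has $\SOP_k$, there is a critical $k$-gon.
\end{proposition}

\begin{proof}
Given $h:\Delta\to C_k$, direct each edge of $\Delta$ from its endpoint above $i$ to its endpoint above $i+1$. We first obtain a weak form of criticality.

\begin{claim}\label{weak}
There are a $k$-gon $\cA$ and an inadmissible $X\subseteq A_{C_k}$ such that $h^*X$ is admissible whenever $\Delta$ is finite and has no directed cycle.
\end{claim}

\begin{proof}
Let $\Phi$ witness $\SOP_k$ in a completion of $T^\cQ$. In a Skolemization, take an indiscernible sequence $(c_q)_{q\in\omega\times\omega}$, ordered lexicographically, with $\Phi(c_q,c_{q'})$ for $q<q'$. Put $J_m=\{m\}\times\omega$. For each face $s$ of the complete graph on $\{1,2,\dots\}$, let $N_s$ be the Skolem hull of the $c_q$ with $q\in J_0\cup\bigcup_{m\in s}J_m$. These are models of the given completion. We regard their $\mathcal L$-reducts as lying in $\MM$, and put $M=N_\emptyset$.

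We check that $(N_s)$ is an independent system. Order the nonempty faces as
\[
\{1\},\ \{2\},\ \{1,2\},\ \{3\},\ \{1,3\},\ \{2,3\},\ \dots
\]
By Lemma \ref{basic}(1), it suffices to show that the type over $N_s$ of the union of the earlier sets is finitely satisfiable in $N_{\partial s}$. Any formula involves finitely many indices. For $s=\{m\}$, move those in $J_1,\dots,J_{m-1}$ far out in $J_0$. For $s=\{l,m\}$ with $l<m$, move those in $J_1,\dots,J_{l-1}$ far out in $J_0$, and those in $J_{l+1},\dots,J_{m-1}$ far out in $J_l$. This preserves the order of the indices and fixes the parameters from $N_s$. It sends elements of earlier faces avoiding $m$ into $N_l$, and elements of earlier faces containing $m$ into $N_m$, as required.

Order-preserving bijections between faces induce compatible isomorphisms over $M$ between the $N_s$, preserving $P$. In particular they identify $N_1$ with $N_2$. As in the construction of unfoldings, build a $k$-gon $\cA$ over $M$ whose vertices are copies of $N_1$, and in which each $(A_i,A_{i+1},A_{i,i+1})$ is a copy of $(N_1,N_2,N_{1,2})$. Let $X$ be the union of the copies of $P$. By Lemma \ref{basic}(2), $(A_{i,i+1},X\cap A_{i,i+1})$ is isomorphic to $(N_{1,2},P)$.

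If $X$ were admissible, some model of $T^\cQ$ would have all $k$ sides as substructures. By model completeness they would be elementary substructures. The $k$ copies of $c_{(1,0)}$ would then form a directed $k$-cycle for $\Phi$, which is impossible.

Finally, let $\Delta$ be finite with no directed cycle. Identify its vertices with positive integers so that all edges are directed upward. Then $(N_s)_{s\in\Delta}$ is an unfolding of $\cA$, and $h^*X\subseteq P$ is admissible.
\end{proof}

\emph{A minimal obstruction.} Consider finite graphs equipped with a homomorphism $h$ to $C_k$. A \emph{morphism} is a homomorphism commuting with these maps. Call such a graph \emph{bad} if $h^*X$ is inadmissible. The cycle $C_k$ is bad, and every bad graph has a bad subgraph with at most $2n$ vertices. Among the finitely many bad graphs of that size, choose $F$ minimal in the quasi-order given by the existence of a morphism. Then
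\begin{equation}\label{min}
\text{if $F'$ is bad and has a morphism to $F$, then $F$ has a morphism to $F'$.}
\end{equation}
Choose a morphism $r$ from $F$ to a subgraph $F_0$ of $F$ with as few vertices as possible. Every morphism $F_0\to F_0$ is then surjective on vertices, and so is an automorphism.

The \emph{net length} of a closed walk is its number of forward steps minus its number of backward steps. It is a multiple of $k$. By Claim \ref{weak}, $F$ has a directed cycle, so $F_0$ has a closed walk of nonzero net length. Take a shortest one, $v_0,\dots,v_{m-1}$. Then $m\geq k$. A repeated vertex or a chord would split it into two shorter closed walks, one of nonzero net length. So it is an induced cycle.

For each face $s$ of $C_k$, let $F(s)$ be the subgraph of $F$ induced on the preimage under $r$ of the following vertices:
\begin{itemize}
\item all vertices of $F_0$ off the cycle;
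\item the $v_i$ with $i\in s$, where $0\leq i<k$;
\item the vertices $v_k,\dots,v_{m-1}$, if $s=\{k-1,0\}$.
\end{itemize}
Then $F(s)\cap F(t)=F(s\cap t)$. Since the cycle is induced, every face of $F$ belongs to some $F(s)$.

\emph{The new polygon.} Let $\cB$ be the unfolding of $\cA$ on $F$, and let $Y\subseteq B_F$ be a forbidden set consisting of copies of elements of $X$. Choose a model $M'\supseteq B_{F(\emptyset)}$ with $M'\ind_{B_{F(\emptyset)}}B_F$, and put $A'_s=\acl(M'B_{F(s)})$. By Lemma \ref{basic}(2), $\cA'=(A'_s)$ is a $k$-gon over $M'$. We show that $(\cA',Y)$ is critical.

Let $g:\Delta\to C_k$ with $\Delta$ finite, and let $(\tilde A_s,f_s)$ be an unfolding of $\cA'$ along $g$. Form a graph $\tilde F$ by taking a copy $\tilde F(s)$ of $F(g(s))$ for each face $s$ of $\Delta$, and gluing along the inclusions. Let $\pi:\tilde F\to F$ be the natural map. For a face $t$ of $\tilde F(s)$, put $\tilde B_t=f_s^{-1}(B_{\pi(t)})$.

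We check that $(\tilde B_t)$ is an unfolding of $\cB$ along $\pi$. Order the faces of $\Delta$ by an order extending inclusion. For $s\neq\emptyset$, put $D_s=\bigcup_{s'\subsetneq s}\tilde B_{\tilde F(s')}$. The choice of $M'$ gives $\tilde B_{\tilde F(s)}\ind_{D_s}\tilde A_{\partial s}$. By the independence of $(\tilde A_s)$ and transitivity,
\[
\tilde B_{\tilde F(s)}\ind_{D_s}\bigcup_{s'<s}\tilde B_{\tilde F(s')}.
\]
Also, $(\tilde B_t)$ is an independent system on each $\tilde F(s)$ separately. So Lemma \ref{basic}(1) applies to the order in which we list the new faces of each $\tilde F(s)$ in turn, vertices first.

Now suppose $g^*Y$ is inadmissible. Since $g^*Y=\pi^*Y$, the graph $\tilde F$ is bad. By \eqref{min} there is a morphism $\sigma:F_0\to\tilde F$. Then $r\pi\sigma$ is an automorphism of $F_0$, and after adjusting $\sigma$ we may assume it is the identity.

For $0\leq i<k$, the vertex $\sigma(v_i)$ lies above $v_i$. So there is a vertex $\delta_i\in g^{-1}(i)$ such that $\sigma(v_i)\in\tilde F(s)$ exactly when $\delta_i\in s$. For $i<k-1$, the edge $\{\sigma(v_i),\sigma(v_{i+1})\}$ belongs to some $\tilde F(s)$, so $\delta_i$ and $\delta_{i+1}$ are adjacent. Each of $\sigma(v_k),\dots,\sigma(v_{m-1})$ belongs to only one $\tilde F(s)$. Hence the path $\sigma(v_{k-1}),\dots,\sigma(v_{m-1}),\sigma(v_0)$ lies in a single $\tilde F(s)$, and $\delta_{k-1}$ is adjacent to $\delta_0$. Thus $i\mapsto\delta_i$ is a section of $g$.
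\end{proof}

\begin{lemma}\label{transfer}
There is a critical $k$-gon for $(T^+,\cQ^+)$ if and only if there is one for $(T,\cQ_R)$.
\end{lemma}

\begin{proof}
Every imaginary of $T^+$ is interalgebraic with a tuple from $\MM\cup K$, and forking is computed separately in $\MM$ and in $K$.

Given a critical $(\cA,X)$ in $T$, adjoin a fixed infinite set of colors to every $A_s$. For one of these colors $c$, the set $X\times\{c\}$ makes the resulting polygon critical.

Conversely, let $(\cA^+,X^+)$ be critical in $T^+$. By Lemma \ref{sides}, $|X^+|\geq3$, so $X^+=X\times\{c\}$ for some $X\in\cQ_R$. By the same lemma $c$ lies in every side, and hence in the base. The sets $A^+_s\cap\MM$ form a $k$-gon in $T$ containing $X$. Unfoldings of $\cA^+$ restrict to unfoldings of this $k$-gon, and $h^*X^+=h^*X\times\{c\}$. So it is critical.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For the predicate version, (1) is Corollary \ref{wild} and Proposition \ref{extract}. Part (2) then follows from Lemma \ref{sides}, and (3) from Corollary \ref{wild} and Fact \ref{sop}. For the equivalence relation version, apply the same results to $(T^+,\cQ^+)$ and use Lemmas \ref{colors} and \ref{transfer}.
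\end{proof}

\section{The group configuration theorem}

From now on $\cQ=\cQ_R$ and $n\geq3$. By Lemma \ref{sides}, the forbidden set of a critical $n$-gon is $\{a_i:i\in\ZZ/n\}$, where $a_i$ is supported on $\{i,i+1\}$. Call the tuple $a$ \emph{fiber-algebraic over $M$} if $a_i\in\acl(Ma_{\neq i})$ for all $i$. In that case the independence of the sides gives $a_i\in\acl(A_iA_{i+1})$. So
\begin{equation}\label{hasframe}
\text{$a$ has a frame $b$ over $M$ with $b_i\in A_i$.}
\end{equation}
Our first task is to reduce the rank of the frame.

\begin{lemma}\label{tight}
Suppose $a$ is fiber-algebraic over $M$ and has a frame $b$ over $M$.
\begin{enumerate}
\item There is a frame $c$ for $a$ over $M$ with $c_i\in\acl(Mb_i)$ and $c_i\in\acl(Mc_{i-1}a_{i-1})$ for all $i$.
\item Such a $c$ is a minimal frame for $a$ over some $M'\succeq M$. If all $U(a_i/M)=1$, it is minimal over $M$.
\end{enumerate}
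\end{lemma}

\begin{proof}
(1) Fix $i$. By fiber-algebraicity, $a_i$ and $a_{i-1}$ are interalgebraic over $Mb_{\neq i}$. The $b_j$ with $j\neq i-1,i,i+1$ are independent from $b_{i-1}b_ib_{i+1}$, so
\begin{equation}\label{corner}
a_i\in\acl(Mb_{i+1}b_{i-1}a_{i-1}).
\end{equation}
Let $C$ be the canonical base of $p=\stp(a_ib_{i+1}/Mb_i)$. Then $C\subseteq\acl(Mb_i)$ and $a_i\in\acl(Cb_{i+1})$. Choose a finite tuple $c_i$ from $C$ with $a_i\in\acl(c_ib_{i+1})$. Then $a\subseteq\acl(Mc_ib_{\neq i})$.

Let $(a^mb^m)_{m<\omega}$ be a Morley sequence in $p$, independent from $b$ over $Mb_i$. As $n\geq3$, we have $a_ib_{i+1}\ind_{Mb_i}a_{i-1}b_{i-1}$. So stationarity and \eqref{corner} give $a^m\in\acl(Mb^mb_{i-1}a_{i-1})$ for every $m$. Now $C$ is algebraic over the Morley sequence, and $(b^m)_m\ind_Mb$. Therefore $c_i\in\acl(Mb_{i-1}a_{i-1})$.

Do this for each $i$. The $b_i$ are independent over $Mc$, so
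\[
a\subseteq\bigcap_i\acl(Mcb_{\neq i})=\acl(Mc).
\]
Since $b_ib_{i+1}\ind_{Mc_ic_{i+1}}c$, we get $a_i\in\acl(Mc_ic_{i+1})$, and so $c$ is a frame. Finally $b_{i-1}\ind_{Mc_{i-1}}c_ia_{i-1}$, so $c_i\in\acl(Mc_{i-1}a_{i-1})$.

(2) Each $c_i$ is nonalgebraic over $M$, and $U(c_i/M)=U(c_i/Mc_{i-1})\leq U(a_{i-1}/M)$. This proves the second statement.

In a stable theory every nonalgebraic type has an extension of $U$-rank one: chains of forking extensions have bounded length, and a union of a chain of nonalgebraic types is nonalgebraic. So choose $B_i\supseteq M$ with $U(c_i/B_i)=1$, in such a way that the sets $B_ic_i$ are independent over $M$. Let $M'$ be a model containing $\bigcup_iB_i$ and independent from $c$ over that set. The $c_i$ are independent and of rank one over $M'$.

Since $c_i\notin\acl(M'c_{\neq i})$, (1) shows that $a_{i-1}\notin\acl(M'c_{\neq i})$. The same holds for $a_i$, which is interalgebraic with $a_{i-1}$ over $M'c_{\neq i}$. So $c$ is a frame over $M'$.
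\end{proof}

\begin{lemma}\label{group}
Suppose $a$ is fiber-algebraic over $M$ and has a minimal frame $b$ over $M$. Then one of the following holds.
\begin{enumerate}
\item At least two of the $a_i$ are interalgebraic over $M$ with the corresponding pair $(b_i,b_{i+1})$, and the remaining $a_i$ have $U$-rank one.
\item All the $a_i$ have $U$-rank one. There are a model $M'\succeq M$ with $M'\ind_Mb$ and a group frame $x$ for $a$ over $M'$, with $x_i$ and $b_i$ interalgebraic over $M'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We compute ranks and algebraic closures over $M$. All ranks involved are finite, and hence additive. Each $a_i$ has rank one or two, and in the second case it is interalgebraic with $(b_i,b_{i+1})$. By exchange, $b_i$ and $b_{i+1}$ are interalgebraic over $a_i$.

If some $a_i$ has rank two, then $\acl(a)=\acl(b)$ has rank $n$. Since $\acl(a)=\acl(a_{\neq i})$, a second coordinate must have rank two. This is (1).

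Suppose all the $a_i$ have rank one. Then $U(a)\leq n-1$ and $U(b/a)\leq1$. So $U(a)=n-1$, and $U(b_i/a)=1$ for all $i$.

\emph{Diagonals.} For $0\leq i<j<n$, split $a$ into the two arcs $a'=(a_i,\dots,a_{j-1})$ and $a''=(a_j,\dots,a_{i-1})$. The pair $b_ib_j$ has rank one over each of $a$, $a'$ and $a''$, and rank two over $M$. So the canonical base of $\stp(b_ib_j/Ma)$ lies in $\acl(a')\cap\acl(a'')$, and contains a finite tuple $d_{ij}=d_{ji}$ that forks with $b_ib_j$. We have
\[
U(d_{ij})\leq U(a')+U(a'')-U(a)\leq1.
\]
Hence $d_{ij}$ has rank one and lies in $\acl(b_ib_j)\cap\acl(a)$.

Since $b_i,b_j\notin\acl(a)$, the three elements $b_i,b_j,d_{ij}$ are pairwise independent, and each is algebraic over the other two. For distinct $i,j,l$, any two of $d_{ij},d_{jl},d_{il}$ are independent, since together with one of $b_i,b_j,b_l$ they generate $\acl(b_ib_jb_l)$. All three together have rank at most two, because $b_i\notin\acl(a)$. So each is algebraic over the other two.

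\emph{The group.} Among $b_0,b_1,b_2,d_{01},d_{12},d_{02}$, every triple other than a line generates $\acl(b_0b_1b_2)$, and so is independent. Thus Fact \ref{gct} applies. Extending $M$ independently from $b$ preserves everything established so far. After such an extension we have a group $G$, and generics $x_0,x_1,x_2$, with $x_i$ interalgebraic with $b_i$ and $x_j-x_i$ with $d_{ij}$.

Now let $3\leq j<n$. Choose $(b',x',d',d'')$ with the same type as $(b_0,x_0,d_{0j},d_{01})$ over $\acl(b_1b_j)$, and with $b'\ind_{Mb_1b_j}b$. Then $b'\ind_Mb$. Since $d'\in\acl(b'b_j)$ and $d'\ind_Mb_j$, it follows that $d'\ind_Mb$. Over $d'$, the elements $x'$, $b'$ and $b_j$ are interalgebraic. Moreover,
\[
x_1-x'\in\acl(d'')\subseteq\acl(d'd_{1j})\subseteq\acl(d'a).
\]
Extend $M$ to a model that contains $d'$ and is independent from $b$, and put $x_j=x'$.

After doing this for each $j$, every $x_j\in G$ is interalgebraic with $b_j$, and $x_j-x_1\in\acl(a)$. In particular the $x_j$ are independent generics. The element $x_{i+1}-x_i$ is nonalgebraic and lies in $\acl(b_ib_{i+1})\cap\acl(a)$. This intersection has rank at most one, since it does not contain $b_i$, and it contains $a_i$. So $x_{i+1}-x_i$ is interalgebraic with $a_i$.
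\end{proof}

The next proposition supplies the statements about simplicity. Its proof follows the pattern of \cite{CP98} and \cite{Mut22}.

\begin{proposition}\label{simple}
Let $n=3$, and suppose that $\neg R$ is fiber-algebraic or that $T$ is weakly minimal. If there is no critical triangle, the predicate version of $T^R$ is simple.
\end{proposition}

\begin{proof}
Fix a small model $M_0$ of a completion and name its elements; this does not affect simplicity. Call $(A,X)$ \emph{good} if $A\supseteq M_0$ is algebraically closed in the sense of $T$, $X\subseteq A$ is admissible, and $X\cap M_0=P(M_0)$.

\begin{claim}\label{free}
If $(A,X)$ and $(B,Y)$ are good and $X,Y$ agree on $A\cap B$, then $X\cup Y$ is admissible.
\end{claim}

\begin{proof}
Otherwise, by symmetry, there is a forbidden set $\{a_1,a_2,b\}$ with $a_1,a_2\in X$ and $b\in Y\setminus A$. If $\neg R$ is fiber-algebraic, this is impossible because $A$ is algebraically closed.

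If $T$ is weakly minimal, then $b\ind_{M_0}a_1a_2$. Let $\theta(y)$ be the definition over $M_0$ of $\tp(a_1a_2/M_0)$ for the formula ``$\{x_1,x_2,y\}$ is forbidden''. Then $\theta(b)$ holds and $b\in Y$. Since $M_0$ is existentially closed, some $b'\in P(M_0)$ satisfies $\theta$. Then $\{a_1,a_2,b'\}$ is a forbidden subset of $X$, a contradiction.
\end{proof}

So two models of $T^R$ with a common good substructure can be amalgamated over it, independently in the sense of $T$. By model completeness we get two consequences in a monster model of the completion. First, the type of an algebraically closed $A\supseteq M_0$ is determined by its $\mathcal L$-type over $M_0$ and by $P\cap A$. Second, every good extension of $(A,P\cap A)$ embeds over $A$, and the image can be taken $T$-independent over $A$ from any given small set.

By the Kim--Pillay theorem \cite{KP97}, a theory is simple if it has an invariant ternary relation satisfying symmetry, transitivity, finite and local character, extension, and the independence theorem over models. We use forking independence in $T$. Extension follows from the previous paragraph, and the properties listed before it are inherited from $T$.

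For the independence theorem, let $M\succeq M_0$, and let $A_1,A_2\supseteq M$ be algebraically closed with $A_1\ind_MA_2$. Let $c_1,c_2$ have the same type over $M$ in $T^R$, with $c_i\ind_MA_i$. Take a copy $A_0$ of $\acl(Mc_1)$, which we identify with $\acl(Mc_2)$, such that $A_0\ind_MA_1A_2$. Form the triangle with sides $\acl(A_iA_j)$. Transport $P$ to its sides from $\acl(c_1A_1)$, $\acl(c_2A_2)$ and $\acl(A_1A_2)$, and let $X$ be the union. If $X$ is admissible, we embed $(\acl(A_0A_1A_2),X)$ over $\acl(A_1A_2)$ and obtain the required amalgam.

Otherwise let $X_0\subseteq X$ be forbidden. For a finite forest $h:\Delta\to C_3$, the set $h^*X$ is admissible: add one leaf or isolated vertex at a time, and apply Claim \ref{free} and Lemma \ref{basic}(2). A graph over $C_3$ with at most three edges and no section is a forest. So $X_0$ makes the triangle critical, contrary to assumption.
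\end{proof}

\begin{proof}[Proof of Theorem \ref{top}]
(1) One direction is Theorem \ref{main}. For the other, let $\cA$ be a critical $n$-gon over $M$, with forbidden set $\{a_i\}$. Each $a_i$ has rank one, so by \eqref{leaf} any $n-1$ of them are independent. If all $n$ were independent, the unfolding on $n$ disjoint edges would contain a conjugate of $\{a_i\}$, by stationarity. This contradicts criticality. So $a$ is fiber-algebraic over $M$.

By \eqref{hasframe} and Lemma \ref{tight}, $a$ has a minimal frame $c$ over $M$ with $c_i\in A_i$. Lemma \ref{group} gives a group frame $x$ over a model $M'\ind_Mc$. Let $\mathcal C$ and $\mathcal C'$ be the $n$-gons spanned by $c$ over $M$ and by $x$ over $M'$. The sides of $\mathcal C$ are algebraic over its vertices, so the only independence required of an unfolding of $\mathcal C$ is that of the vertices over $M$. Hence every unfolding of $\cA$, and every unfolding of $\mathcal C'$, restricts to an unfolding of $\mathcal C$ with the same copies of the $a_i$. So $\mathcal C$ and $\mathcal C'$ are critical.

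Let $n=3$. By \eqref{leaf}, the copies of the $a_i$ on a forest are independent over $M$. Conversely, up to conjugacy, every independent triple of realizations of the types $\tp(a_i/M)$ occurs on three disjoint edges. This gives the stated form of criticality. Simplicity is Proposition \ref{simple}.

(2) The first statement follows from Theorem \ref{main}, \eqref{hasframe} and Lemma \ref{tight}.

Conversely, let $X=\{a_i\}$ be a forbidden set with a frame, and unfold the $n$-gon it spans along $h:\Delta\to C_n$. The set $h^*X$ has one element supported on each edge of $\Delta$, and no others. A forbidden subset therefore determines a subgraph $H$ with $n$ edges. By \eqref{leaf} and fiber-algebraicity, $H$ has no leaf. We show that $h$ has a section.

If $n=3$, then $H$ is a triangle. If $n=5$, then $H$ has no triangle, since $C_5$ has none, and a triangle-free graph with five edges and no leaf is a $5$-cycle. For odd $n$, every homomorphism $C_n\to C_n$ is an isomorphism, so in both cases we have a section. If $\neg R$ is partite, the edges of $H$ lie above distinct edges of $C_n$. As $H$ has no leaf it contains a cycle, which must then map isomorphically onto $C_n$. So in each case the $n$-gon is critical, and Theorem \ref{main} applies.

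(3) This follows from (1) and (2), since a group frame is minimal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ternary}]
By Theorem \ref{top}(2), $T^R$ has $\SOP_3$ if and only if some forbidden set has a minimal frame. By Lemma \ref{group}, such a set is of form (i), (ii) or (iii), according as it has zero, two or three elements of rank two.

Conversely, in cases (ii) and (iii) the elements $x,y,z$ form a minimal frame. In case (i), take a generic $x$ independent from $g,h$, and use $x$, $x+g$, $x+g+h$. The remaining statements follow from Theorem \ref{main} and Proposition \ref{simple}.
\end{proof}

We finish with examples showing that the theorems are sharp. All the base theories are nfcp, so $T^R$ exists. We tacitly add symbols for definable relations to obtain quantifier elimination.

\begin{example}\label{sum}
Let $T$ be the theory of nontrivial $\mathbb Q$-vector spaces, or $\mathrm{ACF}_0$, and let $\neg R$ be $x_1+\dots+x_n=0$, with $n\geq3$. Take independent generics $b_i$ and put $a_i=b_{i+1}-b_i$. In an unfolding, the element on a directed edge from $u$ to $v$ is $b_v-b_u$, and the $b_v$ are linearly independent. If $n$ distinct such elements sum to zero, their edges form a graph in which every vertex has equal in-degree and out-degree. This graph contains a directed cycle, whose length is a multiple of $n$ and at most $n$. That cycle is a section. So the $n$-gon is critical, and $T^R$ has $\SOP_n$ and is $\NSOP_{n+1}$.
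\end{example}

\begin{example}\label{sidon}
Let $n=4$ or $n\geq6$. There is a bipartite graph $H$ with $n$ edges, carrying nonzero rational weights $\gamma_e$ that sum to zero at every vertex. For even $n$, take a cycle with alternating weights $\pm1$. For odd $n$, join two vertices by paths of lengths $1$, $3$ and $n-4$, with weights that begin with $1$, $1$ and $-2$ and alternate in sign along each path.

Let $T$ be the theory of nontrivial $\mathbb Q$-vector spaces, and let $\neg R$ be $\sum_e\gamma_ex_e=0$. This is fiber-algebraic, and its generic solution has a group frame.

Let $(\cA,X)$ be a critical $k$-gon, and let $a\in X$ be supported on $\{u,v\}$. Suppose $a\in\acl(A_uA_v)$. Then $a=y+z$ with $y\in A_u$ and $z\in A_v$. Unfold along a homomorphism from $H$ onto the edge $\{u,v\}$. The $n$ copies $a_e$ of $a$ are distinct and satisfy $\sum_e\gamma_ea_e=0$, contradicting criticality. So $a\notin\acl(A_uA_v)$, and by fiber-algebraicity a second element of $X$ is supported on the same side. Hence $2k\leq n$, and in particular $T^R$ is $\NSOP_n$.

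For $n=4$, this shows that a generic weak Sidon set, one with no solution of $x+y=z+w$ in distinct elements, is $\NSOP_1$.
\end{example}

In the last two examples, $D$ is Hrushovski's strongly minimal set with nontrivial geometry that interprets no infinite group \cite{Hru93}. As $D$ is $\omega$-stable, it has no infinite type-definable group either. After naming a model $M$, there are independent generics $y,z$ and an element $w\in\acl(yz)\setminus(\acl(y)\cup\acl(z))$.

\begin{example}\label{flat}
Let $n\geq4$, and let $T$ be the weakly minimal theory of $n$ disjoint copies of $D$, identified by definable bijections. Take independent generics $(b_i)_{i\in\ZZ/(n-1)}$ in $D$, and choose $a_i$ with $a_ib_ib_{i+1}\equiv wyz$. The $a_i$ are independent, since otherwise Lemma \ref{group} would produce a group. So any $n-1$ entries of $(a_0,\dots,a_{n-2},b_0)$ generate $\acl(b)$. Place these entries in different copies of $D$, and let $\neg R$ be a partite fiber-algebraic formula in their type.

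The $(n-1)$-gon spanned by $b$ is critical. Indeed, a forbidden set in an unfolding has one element on an edge above each side, and one element on a vertex $u$. If there is no section, these edges form a forest, which has a leaf $v\neq u$. This contradicts \eqref{leaf} and fiber-algebraicity. So $T^R$ has $\SOP_{n-1}$, although $T$ interprets no infinite group. It is $\NSOP_n$ by Theorem \ref{top}(1).
\end{example}

\begin{example}\label{three}
Each case of Theorem \ref{ternary} can occur without the other two. For (i), take Example \ref{sum} with $n=3$.

For (iii), let $T$ be the theory of ordered pairs from an infinite set, and let $\neg R$ consist of the triples $((x,y),(y,z),(z,x))$. Here pairwise independent triples of imaginaries are independent, which excludes (i) and (ii).

For (ii), let $T$ be the theory of $D\sqcup D^2$, and let $\theta$ be a fiber-algebraic formula in $\tp(wyz)$. Let $\neg R$ consist of the triples $((x',y'),(x',z'),w')$ with $\theta(w',y',z')$. The last coordinate has rank at most one, which excludes (iii), and there is no infinite group, which excludes (i).
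\end{example}

\begin{thebibliography}{99}

\bibitem{Bai26} M. Bailetti, \emph{Toward a new dichotomy in NSOP theories}, arXiv:2611.36324.

\bibitem{Bay15} M. Bays, \emph{The group configuration theorem}, lecture notes, 2015.

\bibitem{CP98} Z. Chatzidakis and A. Pillay, \emph{Generic structures and simple theories}, Ann. Pure Appl. Logic 95 (1998), 71--92.

\bibitem{CSS99} G. Cherlin, S. Shelah and N. Shi, \emph{Universal graphs with forbidden subgraphs and algebraic closure}, Adv. in Appl. Math. 22 (1999), 454--491.

\bibitem{Che26} A. Chernikov, \emph{$\SOP_2=\SOP_3$}, arXiv:2608.13291.

\bibitem{CPS21} A. Chernikov, Y. Peterzil and S. Starchenko, \emph{Model-theoretic Elekes--Szab\'o for stable and o-minimal hypergraphs}, arXiv:2104.02235.

\bibitem{Con17} G. Conant, \emph{An axiomatic approach to free amalgamation}, J. Symb. Log. 82 (2017), 648--671.

\bibitem{HN04} P. Hell and J. Ne\v set\v ril, \emph{Graphs and Homomorphisms}, Oxford University Press, 2004.

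\bibitem{Hru93} E. Hrushovski, \emph{A new strongly minimal set}, Ann. Pure Appl. Logic 62 (1993), 147--166.

\bibitem{KP97} B. Kim and A. Pillay, \emph{Simple theories}, Ann. Pure Appl. Logic 88 (1997), 149--164.

\bibitem{KR18} A. Kruckman and N. Ramsey, \emph{Generic expansion and Skolemization in $\NSOP_1$ theories}, Ann. Pure Appl. Logic 169 (2018), 755--774.

\bibitem{Mut22} S. Mutchnik, \emph{Generic expansions and the group configuration theorem}, arXiv:2210.07524.

\bibitem{MutN} S. Mutchnik, \emph{On $\NSOP_2$ theories}, J. Eur. Math. Soc.; arXiv:2206.08512.

\bibitem{Mut26} S. Mutchnik, \emph{Some applications of the real strict order property hierarchy}, arXiv:2606.28740.

\bibitem{Pil96} A. Pillay, \emph{Geometric Stability Theory}, Oxford University Press, 1996.

\bibitem{Poi01} B. Poizat, \emph{Stable Groups}, American Mathematical Society, 2001.

\bibitem{She90} S. Shelah, \emph{Classification Theory and the Number of Non-isomorphic Models}, second edition, North-Holland, 1990.

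\bibitem{She96} S. Shelah, \emph{Toward classifying unstable theories}, Ann. Pure Appl. Logic 80 (1996), 229--255.

\end{thebibliography}

\end{document}
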